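# A short proof of the coefficient identities for whole-plane SLE₂ and SLE₆

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loutsenko showed that the Taylor coefficients of the interior whole-plane SLE$_\kappa$ map satisfy $\mathbb E|a_n|^2=n$ for $\kappa=2$ and $\mathbb E|a_n|^2=1$ for $\kappa=6$. We give an elementary proof directly from Loewner's equation, with no Itô calculus and no differential equation for correlation functions. For $\kappa=2$ we differentiate $\mathbb E|a_n(t)-a_{n-1}(t)|^2$ in two ways. For $\kappa=6$ the proof comes down to the identity $(m-1)-2m+(m+1)=0$. The same proof gives the extension to Lévy driving processes.

## 1. The theorem

Let $L$ be a real Lévy process with right-continuous paths and $L_0=0$. Put $\lambda_t=e^{iL_t}$ and define $\eta_j$ by

$$
\mathbb E\,\lambda_t^{-j}=e^{-t\eta_j}\qquad(j\in\mathbb Z,\ t\ge0).
$$

Then $\eta_0=0$, $\eta_{-j}=\overline{\eta_j}$ and $\operatorname{Re}\eta_j\ge0$. For SLE$_\kappa$ we take $L=\sqrt\kappa\,B$ with $B$ a standard Brownian motion, so that $\eta_j=\kappa j^2/2$.

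Consider Loewner's equation in the unit disc,

$$
\partial_tf_t(z)=zf_t'(z)\,\frac{\lambda_t+z}{\lambda_t-z},
\qquad
f_t(z)=e^t\sum_{n\ge1}a_n(t)z^n,\quad a_1\equiv1. \tag{1}
$$

Time derivatives are right derivatives throughout. The *interior whole-plane chain* is the limit, as $T\to\infty$, of the solutions on $[0,T]$ with $f_T(z)=e^Tz$.

This is the definition in [L, eqs. (1), (2)], where $a_n$ is written $\mathcal F_n^-$. The solution on $[0,T]$ is $e^T$ times a radial chain run backwards from time $T$. We have only rotated the picture so that $\lambda_0=1$, which does not change $|a_n|$.

**Theorem.** *For all $n\ge1$ and $t\ge0$:*

*(a) If $\eta_1=1$, in particular for SLE$_2$, then $\mathbb E|a_n(t)|^2=n$.*

*(b) If $\eta_1=3$, in particular for SLE$_6$, then $\mathbb E|a_n(t)|^2=1$.*

The two SLE statements are Theorem 1 of [L].

### Previous proofs

Duplantier, Nguyen, Nguyen and Zinsmeister [DNNZ1] conjectured these identities from computations for small $n$. All the earlier proofs I know use the equation of Hastings [H] and Beliaev–Smirnov [BS] for $\rho=\mathbb E|f_0'(z)|^2$. For SLE this is a second-order PDE in $z$ and $\bar z$.

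- Loutsenko [L] turns the PDE into a nine-term recurrence in two indices and verifies a three-diagonal and a five-diagonal solution. He also gives the closed forms $\rho=|1-z|^2/(1-|z|^2)^3$ for $\kappa=6$ and $\rho=|1-z|^4/(1-|z|^2)^4$ for $\kappa=2$.
- The paper [DNNZ2] starts from the martingale derivation of [BS] and constructs explicit solutions. Like [L], it covers symmetric Lévy processes with $\eta_1=3$, or with $\eta_1=1$ and $\eta_2=4$.
- Loutsenko and Yermolayeva [LY] remove the condition $\eta_2=4$. They expand $\rho/|1-z|^2$ in angular modes and obtain an infinite system of ODEs. It reduces to one equation if $\eta_1=3$ and to two coupled equations if $\eta_1=1$.

These methods are extended to mixed moments of $f$ and $f'$ in [DHLZ] and [DHNZ].

### What is new

The contribution is the proof in Section 2, which works with the coefficients of $f$ itself. Its new steps are a cancellation that proves (a) without computing any off-diagonal moment, and a reduction of (b) to the vanishing of a second difference. The proof does not need $L$ to be symmetric. Section 3 compares it with the earlier proofs. Section 4, which is not needed for the theorem, uses the same cancellation to obtain an exact integral mean for every $\kappa$.

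Several ingredients are known, and are reproved below. The coefficient recursion goes back to Löwner [Lö]. The stationarity of $\lambda_t^{n-1}a_n(t)$ is in [DNNZ2, Theorem 1.1]. Kemppainen [K] used stationarity to compute coefficient moments for SLE in the half-plane. The three-diagonal matrix in Step 4 is the one found in [L].

## 2. Proof

### Step 1. The coefficients

Since $\frac{\lambda+z}{\lambda-z}=1+2\sum_{j\ge1}(z/\lambda)^j$, equation (1) says

$$
\dot a_n(t)=(n-1)a_n(t)+2\sum_{k<n}k\,a_k(t)\,\lambda_t^{k-n}. \tag{2}
$$

For $n\ge2$, the solution with $a_n(T)=0$ is given by the following formula, with $T-t$ in place of $\infty$:

$$
a_n(t)=-2\int_0^\infty e^{-(n-1)s}\sum_{k<n}k\,a_k(t+s)\,\lambda_{t+s}^{k-n}\,ds. \tag{3}
$$

By induction on $n$, these solutions are bounded by constants depending only on $n$, and they converge as $T\to\infty$ by dominated convergence. So the whole-plane coefficients satisfy (3), and hence (2).

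In particular, each $a_n(t)$ is bounded and Lipschitz in $t$, with nonrandom constants. We may therefore differentiate products of coefficients under the expectation.

### Step 2. The covariances

Write $a_n=a_n(0)$, $\dot a_n=\dot a_n(0)$ and $G_{nm}=\mathbb E[a_n\overline{a_m}]$. We claim that

$$
\mathbb E\big[a_n(t)\overline{a_m(t)}\big]=e^{-t\eta_{n-m}}\,G_{nm}. \tag{4}
$$

Fix $t$. The process $\tilde\lambda_s=\lambda_{t+s}/\lambda_t$ has the same law as $\lambda$ and is independent of $\lambda_t$. Let $\tilde a_n(s)$ be the coefficients it generates. Induction on $n$ in (3) gives

$$
a_n(t+s)=\lambda_t^{1-n}\,\tilde a_n(s)\qquad(s\ge0),
$$

because the $k$-th summand acquires the factor $\lambda_t^{1-k}\lambda_t^{k-n}=\lambda_t^{1-n}$. Thus $a_n(t)\overline{a_m(t)}=\lambda_t^{m-n}\,\tilde a_n(0)\overline{\tilde a_m(0)}$, and taking expectations proves (4).

By (4) with $m=n$, it suffices to prove the theorem at $t=0$. There (2) reads

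$$
\dot a_n=(n-1)a_n+2\sum_{k<n}k\,a_k. \tag{5}
$$

### Step 3. Proof of (a)

Let $\eta_1=1$ and $n\ge2$. Put

$$
c=\operatorname{Re}G_{n,n-1},\qquad \varphi(t)=\tfrac12\,\mathbb E|a_n(t)-a_{n-1}(t)|^2 .
$$

By (4), $\varphi(t)=\tfrac12(G_{nn}+G_{n-1,n-1})-e^{-t}c$, so $\varphi'(0)=c$.

By (5), $\dot a_n-\dot a_{n-1}=(n-1)a_n+na_{n-1}$, so also

$$
\varphi'(0)=\operatorname{Re}\mathbb E\Big[\big((n-1)a_n+na_{n-1}\big)\,\overline{(a_n-a_{n-1})}\Big]
=(n-1)G_{nn}-nG_{n-1,n-1}+c.
$$

The unknown $c$ cancels, leaving $G_{nn}/n=G_{n-1,n-1}/(n-1)$. Since $G_{11}=1$, we get $G_{nn}=n$. ∎

### Step 4. Proof of (b)

Let $\eta_1=3$. Differentiating (4) at $t=0$ and using (5) gives

$$
(n+m-2+\eta_{n-m})\,G_{nm}+2\sum_{k<n}k\,G_{km}+2\sum_{k<m}k\,G_{nk}=0. \tag{6}
$$

The coefficient of $G_{nm}$ has positive real part when $n+m>2$. So (6) and $G_{11}=1$ determine $G$, by induction on $n+m$. It therefore suffices to check that (6) holds for the symmetric matrix

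$$
H_{nn}=1,\qquad H_{n,n+1}=H_{n+1,n}=-\tfrac12,\qquad H_{nm}=0\ \text{ if }|n-m|\ge2 .
$$

For fixed $m$, the numbers $2kH_{km}$ equal $-(m-1)$, $2m$, $-(m+1)$ at $k=m-1,\ m,\ m+1$, and vanish for other $k$. (If $m=1$ the first term is absent, and its listed value is $0$.) These three numbers sum to zero, so

$$
2\sum_{k<n}k\,H_{km}=
\begin{cases}
-(m-1),& n=m,\\
m+1,& n=m+1,\\
0,&\text{otherwise.}
\end{cases}
$$

The other sum in (6) is the same with $n$ and $m$ interchanged. With $H$ in place of $G$, the left side of (6) is therefore:

- $0+0+0$, if $|n-m|\ge2$;
- $(2m-2)-(m-1)-(m-1)=0$, if $n=m$;
- $-\tfrac12(2m-1+3)+(m+1)+0=0$, if $n=m+1$.

The case $m=n+1$ is symmetric to the last one, since $\eta_{-1}=3$. Hence $G=H$, and $G_{nn}=1$. ∎

## 3. Comparison with the earlier proofs

The shortest earlier rigorous route that I know combines the derivation in [BS, DNNZ2, DHLZ] with the closed forms of [L] or the ODEs of [LY]. It has four stages.

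| Stage | Earlier route | Section 2 |
|---|---|---|
| Obtain an equation | Reverse radial flow, a martingale, Itô's formula (or the Lévy generator), and an infinite-time limit in the equation | Identity (4), from independent increments and bounded coefficients |
| Solve it | Substitute closed forms into a second-order PDE, or change the unknown, expand in modes and solve singular ODEs | (a) Expand one product. (b) Add three numbers. |
| Identify the solution | Uniqueness of analytic solutions | (a) Not needed. (b) Visible from (6). |
| Recover $\mathbb E\lvert a_n\rvert^2$ | Extract the diagonal Taylor coefficients of $\rho$ | Not needed |

All the proofs express the same stationarity. Indeed, for SLE, (6) is the coefficient form of the equation for $\mathbb E|f_0(z)/z|^2$, which belongs to the family in [DHLZ]. The saving comes from obtaining it directly, and from using $f$ in place of $f'$.

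The equation for $\mathbb E|f_0'|^2$ has double poles at $z=1$ and $\bar z=1$, which produce the nine-term recurrence of [L]. Equation (1) has only a simple pole. At $t=0$ it is removed by multiplying by $1-z$, that is, by passing to the differences $a_n-a_{n-1}$. The diagonal moments then satisfy a closed two-term recurrence when $\eta_1=1$. This also explains why (a) does not depend on $\eta_2,\eta_3,\dots$: those numbers never enter Step 3.

The PDE method gives more in other directions, such as other moments of $f'$ and integral means spectra. We do not reprove those results.

## 4. A by-product for every κ

By Parseval's formula, part (a) is the case $p=2$ of the following identity, which I have not found in the literature.

**Proposition.** *Suppose $\eta_1$ is real and let $p=1+\eta_1$, so that $p=1+\kappa/2$ for SLE$_\kappa$. Then for $0\le r<1$,*

$$
\frac1{2\pi}\int_0^{2\pi}\mathbb E\,|f_0(re^{i\theta})|^p\,d\theta=\Big(\frac r{1-r^2}\Big)^p .
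$$

*Proof.* The maps $f_t$ of a Loewner chain are univalent, so $f_t(z)/z$ has no zeros in the disc. We may therefore define

$$
g_t(z)=\big(e^{-t}f_t(z)/z\big)^{p/2}=\sum_{k\ge0}b_k(t)z^k,\qquad b_0\equiv1 .
$$

Each $b_k$ is a polynomial in $a_2,\dots,a_{k+1}$, homogeneous of weight $k$ when $a_n$ has weight $n-1$. So $b_k$ is bounded and Lipschitz, and in the notation of Step 2 we have $b_k(t)=\lambda_t^{-k}\tilde b_k(0)$. Hence the analogue of (4) holds for the $b_k$.

At $t=0$, equation (1) gives

$$
\dot g=\frac{1+z}{1-z}\Big(zg'+\frac p2\,g\Big)-\frac p2\,g,
\qquad\text{that is,}\qquad
(1-z)\dot g=(1+z)zg'+pzg .
$$

Thus $\dot b_k-\dot b_{k-1}=kb_k+(k-1+p)b_{k-1}$ for $k\ge1$. Put $c=\operatorname{Re}\mathbb E[b_k\overline{b_{k-1}}]$. Differentiating $\tfrac12\mathbb E|b_k(t)-b_{k-1}(t)|^2$ at $t=0$ in the two ways of Step 3 gives

$$
\eta_1c=k\,\mathbb E|b_k|^2-(k-1+p)\,\mathbb E|b_{k-1}|^2+(p-1)c .
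$$

Again $c$ cancels, and so $\mathbb E|b_k|^2=p(p+1)\cdots(p+k-1)/k!$. Since $|f_0(z)|^p=|z|^p|g_0(z)|^2$, Parseval's formula and Tonelli's theorem show that the mean in question equals

$$
r^p\sum_{k\ge0}\mathbb E|b_k|^2\,r^{2k}=r^p(1-r^2)^{-p}. \qquad\blacksquare
$$
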